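\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\M}{\overline{\MM}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\nc}{\mathbb{C}}
\newcommand{\nq}{\mathbb{Q}}
\newcommand{\nz}{\mathbb{Z}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem{rem}{Remark}

\begin{document}

\title[Genus One Intersection Numbers]
{Genus One Intersection Numbers from Chains of Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kabanov and Kimura that the
generating functions for the intersection numbers of the $\psi$ and
$\kappa$ classes in genus zero and one satisfy
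$H_1=\frac1{24}\log H_0'''$. Integration over configurations of points
on a chain of $r$ rational curves yields $(H_0''')^r$, and the
derivative at $r=0$ yields $24H_1$. No differential equations and no
relations between strata are used. As an application, we reprove the
classification of normalized, restricted, rank one cohomological field
theories in genus one without assuming Getzler's relation.
\end{abstract}

\maketitle

Intersection theory on the moduli space $\M_{g,n}$ of stable curves is
largely controlled, in genus one, by what happens in genus zero. The
basic example is the formula $F_1=\frac1{24}\log F_0'''$ of Dijkgraaf
and Witten \cite{DW} for the generating functions of the integrals of
the $\psi$ classes. Kabanov and Kimura \cite{KK} introduced functions
$H_g(\bt;\bs)$ which record the integrals of all monomials in the
$\psi$ and $\kappa$ classes, and proved that
\begin{equation}
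\label{main}
H_1=\frac1{24}\log H_0''',
\end{equation}
the primes standing for $\partial/\partial t_0$. From this they
obtained a description of the rank one cohomological field theories
(CohFTs) in genus one, extending the genus zero results of
\cite{KMK,KMZ}.

The proofs of \eqref{main} in \cite{KK} derive a system of
differential equations for $H_0$ and $H_1$, observe that its solution
is unique, and check that the logarithm solves it. The system comes
from boundary expressions for the tautological classes, from analogues
of the puncture and dilaton equations, or from Getzler's relation
\cite{G}. The shortest route that we know in the later literature
first eliminates the $\kappa$ classes, by showing that $H_g$ is
obtained from $F_g$ by translating the $t_i$ by Schur polynomials in
$\bs$ (Manin and Zograf \cite{MZ}, Liu and Xu \cite[Thm.~4.4]{LX}). It
then appeals to the case $\bs=\bzero$, which is again proved by
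solving differential equations \cite{DW,IZ}.

In the first part of this paper we prove \eqref{main} directly, the
case $\bs=\bzero$ included. Fix a stable rational curve with $r+2$
marked points and integrate over the space of $n$ further points
moving on it. If the curve is a chain of $r$ spheres, then the
generating function of these integrals is visibly $(H_0''')^r$. If,
instead, one forgets the moving points one at a time, then the fixed
curve enters only through the number $\kappa_0$, and the computation
on $\M_{1,n}$ is the same computation with $r=0$. The two differ only
at the last point, which contributes $r$ in one case and $\frac1{24}$
in the other. Thus
\[
24H_1=\frac{(H_0''')^r-1}{r}\bigg|_{r=0}=\log H_0'''.
\]
The coefficients which arise when a point is forgotten are never
needed, and this is why the $\kappa$ classes cause no extra work.

The ingredients have precedents. The rules for forgetting a point are
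due to Witten \cite{W} and to Arbarello and Cornalba \cite{AC}. It is
well known that iterating them gives universal polynomials; see
\cite[Lemma~4.3]{ABDKS} for a recent evaluation in closed form. Series
with an Euler characteristic in the exponent occur in Manin's work on
configuration spaces \cite[Thm.~0.4.2]{Ma} and, closer to our setting,
in the push forward formulas of Pandharipande \cite[Sec.~4]{P2}, who
also compares different genera with the same value of $\kappa_0$.
Recovering a logarithm from positive integer powers is the replica
trick of statistical physics. What we believe to be new is the proof
of \eqref{main} by treating genus one as the value $r=0$.

In the second part we turn to the application to CohFTs. Here
\cite{KK} relies on Getzler's relation in $\M_{1,4}$ \cite{G,P1}. We
need only know that some relation has a nonzero leading coefficient,
and we deduce this from the vanishing of the square of the zero
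section of the universal elliptic curve. Obtaining relations from
powers of the theta divisor is an established method \cite{Ha,CGJZ},
and Getzler's relation was connected with cycles on powers of an
elliptic curve by Tavakol \cite{T}.

Section~\ref{moduli} lists the standard facts that we use.
Section~\ref{relation} contains the whole proof of \eqref{main}.
Section~\ref{cft} contains the classification of the rank one
theories.

\section{Moduli Space of Curves}
\label{moduli}

\begin{nota}
Cohomology and Chow groups have rational coefficients, extended to
$\nc$ when CohFTs are discussed. Degrees and dimensions are complex,
and $[n]=\{1,\ldots,n\}$. The facts recalled in this section can be
found in \cite{W,AC} and \cite[Ch.~XVII]{ACG}.
\end{nota}

\subsection{Tautological Classes}

The class $\psi_i$ is the first Chern class of the cotangent line at
the marked point $i$. Let $\pi:\M_{g,n+1}\to\M_{g,n}$ forget the point
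$j$, and for $i\ne j$ let $D_i$ be the image of the section of $\pi$
given by the point $i$. Then
\begin{equation}
\label{push}
\pi_*D_i=1,\qquad \pi_*\psi_j^{a}=\kappa_{a-1}\quad(a\ge0).
\end{equation}
The second equation defines the $\kappa$ classes. One has
$\kappa_{-1}=0$, and $\kappa_0=2g-2+n$ on $\M_{g,n}$. For distinct
$i,l\ne j$,
\begin{equation}
\label{compare}
\begin{gathered}
\kappa_a=\pi^*\kappa_a+\psi_j^a,\qquad \psi_i=\pi^*\psi_i+D_i,\\
D_i^2=-D_i\,\pi^*\psi_i,\qquad D_iD_l=D_i\psi_j=0.
\end{gathered}
\end{equation}
The first Chern class $\lambda_1$ of the Hodge bundle will appear only
in Section~\ref{cft}. It vanishes in genus zero, and in genus one it
is pulled back from $\M_{1,1}$. Finally,
\begin{equation}
\label{initial}
\int_{\M_{1,1}}\psi_1=\int_{\M_{1,1}}\kappa_1
=\int_{\M_{1,1}}\lambda_1=\frac1{24}.
\end{equation}

\subsection{Boundary Strata}

A stable graph $\Gamma$, whose vertices $v\in V(\Gamma)$ have genus
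$g(v)$ and valence $n(v)$ (tails included), has a gluing map
$\rho_\Gamma:\prod_v\M_{g(v),n(v)}\to\M_{g,n}$. We put
$[\Gamma]=\rho_{\Gamma*}1$, without dividing by automorphisms. If $p$
forgets the points labeled by a set $J$, then
\begin{equation}
\label{pull}
p^*[\Gamma]=\sum_{f:J\to V(\Gamma)}[\Gamma_f],
\end{equation}
where $\Gamma_f$ is $\Gamma$ with a tail $j$ added at $f(j)$ for each
$j\in J$. The class $\rho_\Gamma^*\psi_i$ is the class $\psi_i$ of the
factor carrying the tail $i$, and
\begin{equation}
\label{add}
\rho_\Gamma^*\kappa_a=\sum_v\kappa_a^{(v)},\qquad
\rho_\Gamma^*\lambda_1=\sum_v\lambda_1^{(v)},
\end{equation}
where the superscript indicates the factor.

\subsection{Generating Functions}

For formal variables $\bt=(t_0,t_1,\ldots)$ and
$\bs=(s_1,s_2,\ldots)$ put
\[
\Omega_n=\exp\Big(\sum_{a\ge1}s_a\kappa_a\Big)
\prod_{i=1}^n\Big(\sum_{d\ge0}t_d\,\psi_i^d\Big).
\]
This expression defines a class on every moduli space with at least
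$n$ marked points.

\begin{df}[\cite{KK}]
The series $H_g\in\nq[[\bt,\bs]]$ is
\[
H_g(\bt;\bs)=\sum_{n:\ 2g-2+n>0}\frac1{n!}\int_{\M_{g,n}}\Omega_n.
\]
\end{df}

Differentiating with respect to $t_0$ adds a marked point which
carries no $\psi$ class. Hence
\begin{equation}
\label{third}
H_0'''=\sum_{n\ge0}\frac1{n!}\int_{\M_{0,n+3}}\Omega_n.
\end{equation}
The term with $n=0$ is $1$, so $\log H_0'''$ is a well defined formal
series.

\section{The Relation Between Genus Zero and Genus One}
\label{relation}

For $r\ge1$ and $n\ge0$ let $p:\M_{0,n+r+2}\to\M_{0,r+2}$ forget the
points $1,\ldots,n$. Let $X_{r,n}=p^*[\mathrm{pt}]$ be the class of a
fiber, a cycle of dimension $n$. We integrate over it in two ways.

\subsection{Degeneration to a Chain}

\begin{lm}
\label{power}
For every integer $r\ge1$,
\[
\sum_{n\ge0}\frac1{n!}\int_{X_{r,n}}\Omega_n=(H_0''')^r.
\]
\end{lm}

\begin{proof}
Choose for the point of $\M_{0,r+2}$ a chain of $r$ rational curves
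with three special points on each. By \eqref{pull}, $X_{r,n}$ is the
sum, over all ways of distributing the $n$ points among the $r$
components, of the strata $\prod_{v=1}^r\M_{0,n_v+3}$, where $n_v$ is
the number of points put on the component $v$. By \eqref{add},
$\Omega_n$ restricts on such a stratum to $\bigotimes_v\Omega_{n_v}$.
There are $n!/(n_1!\cdots n_r!)$ distributions with given
$n_1,\ldots,n_r$, so
\[
\frac1{n!}\int_{X_{r,n}}\Omega_n=\sum_{n_1+\cdots+n_r=n}\
\prod_{v=1}^r\frac1{n_v!}\int_{\M_{0,n_v+3}}\Omega_{n_v}.
\]
Now sum over $n$ and use \eqref{third}.
\end{proof}

\subsection{Forgetting the Points}

Let $R_n$ be the space of homogeneous polynomials of degree $n$, with
rational coefficients, in the symbols
$\psi_1,\ldots,\psi_n,\kappa_1,\kappa_2,\ldots$, where $\deg\psi_i=1$
and $\deg\kappa_a=a$.

\begin{lm}
\label{poly}
For each $n\ge1$ and $\alpha\in R_n$ there is a polynomial
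$Q_\alpha\in\nq[r]$ such that
\[
\int_{X_{r,n}}\alpha=r\,Q_\alpha(r)\quad\text{for all $r\ge1$},
\qquad
\int_{\M_{1,n}}\alpha=\frac1{24}\,Q_\alpha(0).
\]
\end{lm}

\begin{proof}
We use induction on $n$. The space $R_1$ is spanned by $\psi_1$ and
$\kappa_1$. Each pushes forward to $\kappa_0=r$ on $\M_{0,r+2}$, and
each has integral $\frac1{24}$ on $\M_{1,1}$. So
$Q_{\psi_1}=Q_{\kappa_1}=1$.

Let $n\ge2$ and let $\pi$ forget the point $n$. The rules
\eqref{compare} turn $\alpha$ into a linear combination of terms
$\psi_n^a\,\pi^*\mu$ and $D_i\,\pi^*\mu$, where $a\ge0$, $i<n$, and
$\mu$ is a monomial in
$\psi_1,\ldots,\psi_{n-1},\kappa_1,\kappa_2,\ldots$. By \eqref{push}
these terms push forward to $\kappa_{a-1}\mu$ and $\mu$. Separating
the terms with $a=1$, we get
\[
\pi_*\alpha=\beta+\kappa_0\,\gamma,\qquad \beta,\gamma\in R_{n-1}.
\]
The rules mention neither the genus nor the marked points other than
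$1,\ldots,n$. Therefore the same $\beta$ and $\gamma$ serve for
$\M_{1,n}$ and for every $\M_{0,n+r+2}$. On the target of $\pi$ the
number $\kappa_0$ is $n-1$ in the first case and $n-1+r$ in the
second. Since $X_{r,n}=\pi^*X_{r,n-1}$, the polynomial
\[
Q_\alpha(r)=Q_\beta(r)+(n-1+r)\,Q_\gamma(r)
\]
has both of the required properties.
\end{proof}

\subsection{The Logarithm}

\begin{thm}[\cite{KK}]
\label{thm:main}
The identity $H_1=\frac1{24}\log H_0'''$ holds in $\nq[[\bt,\bs]]$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{poly} to the degree $n$ part of each coefficient of
$\Omega_n/n!$, and sum over $n\ge1$. In view of Lemma~\ref{power}, we
obtain a series $Q(r)\in\nq[r][[\bt,\bs]]$ with $Q(0)=24H_1$ and
\[
1+r\,Q(r)=\exp(r\log H_0''')\qquad\text{for }r=1,2,3,\ldots.
\]
On both sides the coefficient of any monomial in $\bt$ and $\bs$ is a
polynomial in $r$, so the equation holds identically in $r$. Its
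linear term in $r$ reads $Q(0)=\log H_0'''$.
\end{proof}

\begin{rem}
For example, $\pi_*\kappa_1^2=\kappa_1+2\kappa_0\kappa_1$, so that
$Q_{\kappa_1^2}=2r+3$. The values at $r=1$ and $r=0$ give the
Weil--Petersson numbers $\int_{\M_{0,5}}\kappa_1^2=5$ and
$\int_{\M_{1,2}}\kappa_1^2=\frac18$.
\end{rem}

\section{Rank One Cohomological Field Theories}
\label{cft}

\subsection{Basic Definitions}

In rank one, once a unit vector is fixed, the operadic definition of
\cite{KK} amounts to the following.

\begin{df}
A \emph{restricted, rank one CohFT of genus one} is a collection of
complex numbers $I_{g,n}$, for $g\le1$ and $2g-2+n>0$, such that for
each such pair $(g,n)$ the rule
\[
[\Gamma]\longmapsto\prod_{v\in V(\Gamma)}I_{g(v),n(v)}
\]
defines a linear functional on the span of the classes $[\Gamma]$ in
$H^\bullet(\M_{g,n})$. The theory is \emph{normalized} if $I_{0,3}=1$.
Its \emph{potentials} are $\Phi_g(x)=\sum_nI_{g,n}\,x^n/n!$.
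\end{df}

For complex numbers $\bs=(s_1,s_2,\ldots)$ and $u$ consider, as in
\cite{KK}, the classes
\[
\Lambda(\bs,u)=\exp\Big(u\lambda_1+\sum_{a\ge1}s_a\kappa_a\Big).
\]
By \eqref{add}, integration of $\Lambda(\bs,u)$ over the strata is a
normalized theory with $I_{g,n}=\int_{\M_{g,n}}\Lambda(\bs,u)$. The
tensor product of CohFTs is defined by the diagonal of $\M_{g,n}$, so
on theories given by cohomology classes it is the cup product.

\subsection{A Relation Between Strata}

Call a stable graph of genus one with four tails and two edges
\emph{leading} if it has a vertex of genus one and valence two. A
stratum of $\M_{1,4}$ with two edges has dimension two. Hence the
other vertices of a leading graph are trivalent of genus zero, while
in a two-edge graph which is not leading a vertex of genus one, if
there is one, has valence one.

\begin{lm}
\label{leading}
There is a relation $\sum b_\Gamma[\Gamma]=0$ in
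$H^\bullet(\M_{1,4})$ between graphs with two edges in which the
coefficients of the leading graphs add up to $-2$.
\end{lm}

\begin{proof}
For $S\subset[4]$ with $|S|\ge2$ let $\delta_S$ be the boundary
divisor whose genus zero side carries exactly the points of $S$. Let
$U\subset\M_{1,4}$ be the open set of curves having a smooth component
$C$ of genus one. We work first in the Chow ring of $U$.

Contracting the rational components sends the marked points to points
$x_1,\ldots,x_4\in C$. Let $\EE\to\MM_{1,1}$ be the universal elliptic
curve and $O$ its zero section. For $a\in\nz^4$ with $\sum a_i=0$, the
point $\sum a_ix_i\in\Pic^0C$ defines a map $f_a:U\to\EE$. Put
$\theta(a)=f_a^*[O]$. The twelfth power of the normal bundle of $O$ is
trivialized by the discriminant. Therefore $\theta(a)^2=0$, and
$\theta(a)\,\delta_S=0$ whenever $f_a$ maps $\delta_S\cap U$ into $O$.

The theorem of the cube \cite[Ch.~I, \S1]{FC} implies that if $L$ is a
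symmetric line bundle on an abelian scheme, trivial along the zero
section, then $f^*c_1(L)$ is a quadratic form in the section $f$.
Taking $L=\mathcal O(12\,O)$, we see that $\theta$ is a quadratic form
in $a$. For a pair $A=\{i,j\}$ write $\theta_A=\theta(e_i-e_j)$, where
$e_1,\ldots,e_4$ is the standard basis. As for any quadratic form,
\begin{equation}
\label{quad}
\theta(1,1,-1,-1)
=\theta_{13}+\theta_{14}+\theta_{23}+\theta_{24}
-\theta_{12}-\theta_{34}=:\sum_Ac_A\theta_A.
\end{equation}
The curve $\EE$ is an open subset of $\M_{1,2}$, with $O$ as its
boundary divisor, and $f_{e_i-e_j}$ is the map which forgets the
points outside $A$. So $\theta_A=\sum_{S\supset A}\delta_S$ by
\eqref{pull}, and $\theta_A\delta_S=0$ for $S\supset A$. Squaring
\eqref{quad} now gives
\begin{equation}
\label{square}
0=\sum_{A\ne B}c_Ac_B\,\theta_A\theta_B
=\sum_{A\ne B}c_Ac_B
\sum_{\substack{S\supset A\\ S\not\supset B}}\ \sum_{T\supset B}
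\delta_S\delta_T\qquad\text{on }U,
\end{equation}
the outer sums being over ordered pairs $(A,B)$.

In each term $T\not\subset S$. Thus $\delta_S\delta_T$ is the class of
a tree with two edges if $S\cap T=\emptyset$ or $S\subset T$, and is
zero otherwise. The tree is leading precisely when $S=A$ and $T$ is
either the complement of $A$ or a triple containing $A$. Exactly one
of these three sets $T$ contains $B$. Hence the coefficients of the
leading graphs in \eqref{square} add up to
\[
\sum_{A\ne B}c_Ac_B=\Big(\sum_Ac_A\Big)^2-\sum_Ac_A^2=4-6=-2.
\]

Finally, the complement of $U$ is the image of the finite gluing map
$\M_{0,6}\to\M_{1,4}$. By excision for Chow groups, the right hand
side of \eqref{square}, taken on all of $\M_{1,4}$, is the push
forward of a divisor class on $\M_{0,6}$. This class is a combination
of boundary divisors, because $\MM_{0,6}$ is open in affine space.
Subtracting its push forward introduces only two-edge graphs with no
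vertex of genus one, and gives the required relation.
\end{proof}

\subsection{The Moduli Space of Theories}

\begin{thm}[\cite{KK}]
Every normalized, restricted, rank one CohFT of genus one is given by
$\Lambda(\bs,u)$ for a unique $(\bs,u)$. These coordinates add under
tensor product, and the potentials are
\[
\Phi_0=H_0(x,\bzero;\bs),\qquad
\Phi_1=\frac1{24}\log\Phi_0'''+\frac u{24}\,\Phi_0''.
\]
\end{thm}

\begin{proof}
Consider any normalized theory and let $k\ge2$. Pull back the relation
of Lemma~\ref{leading} to $\M_{1,k+2}$ by \eqref{pull}. In the
resulting graphs a vertex of genus one has valence at most $k$, with
equality only if the original graph is leading and all $k-2$ new tails
are put on that vertex. Evaluating the theory on this relation gives
\[
-2\,I_{1,k}+P_k(I_{1,1},\ldots,I_{1,k-1};I_{0,4},I_{0,5},\ldots)=0
\]
for a polynomial $P_k$ which does not depend on the theory. A
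normalized theory is therefore determined by the numbers
$I_{1,1},I_{0,4},I_{0,5},\ldots$.

Next, $\pi_*\kappa_a=\kappa_{a-1}$ by \eqref{push} and
\eqref{compare}, and so $\int_{\M_{0,n+3}}\kappa_n=1$. For the theory
$\Lambda(\bs,u)$ and $n\ge1$ it follows that
\[
I_{0,n+3}=s_n+(\text{a polynomial in }s_1,\ldots,s_{n-1}),\qquad
I_{1,1}=\frac{s_1+u}{24}.
\]
This system is triangular (in genus zero the argument is that of
\cite{KMK,KMZ}), so each sequence $I_{1,1},I_{0,4},I_{0,5},\ldots$ is
attained by exactly one $(\bs,u)$. This proves the first assertion.
The second holds because
$\Lambda(\bs,u)\,\Lambda(\tilde\bs,\tilde u)
=\Lambda(\bs+\tilde\bs,u+\tilde u)$.

The formula for $\Phi_0$ follows from the vanishing of $\lambda_1$ in
genus zero. In genus one $\lambda_1$ is pulled back from the curve
$\M_{1,1}$. Hence $\lambda_1^2=0$ and, by \eqref{initial} and
\eqref{pull}, $\lambda_1=\frac1{24}[\Gamma]$, where $\Gamma$ has a
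single vertex of genus zero and a loop. Using \eqref{add} we get
\[
I_{1,n}=\int_{\M_{1,n}}\Lambda(\bs,0)+\frac u{24}\,I_{0,n+2}.
\]
In other words, $\Phi_1=H_1(x,\bzero;\bs)+\frac u{24}\Phi_0''$, and
Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{rem}
The number $2g-2+n$ is additive over the vertices of a graph, so the
rescaling $I_{g,n}\mapsto c^{\,2g-2+n}I_{g,n}$ reduces any theory with
$I_{0,3}\ne0$ to a normalized one. The potentials of such theories are
therefore exactly the pairs with $\Phi_0\in x^3\nc[[x]]$,
$\Phi_0'''(0)\ne0$, and
$\Phi_1=\frac1{24}\log\big(\Phi_0'''/\Phi_0'''(0)\big)+b\,\Phi_0''$
for some $b\in\nc$.
\end{rem}

\end{document}
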